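\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Minimal types have every possible Morley rank in differentially closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Uu}{\mathbb U}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\MR}{\mathit{MR}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\maketitle

Hrushovski and Scanlon \cite{HS} showed that Lascar rank and Morley rank can
differ in differentially closed fields. We determine how far apart they can
be when the Lascar rank is finite. In DCF$_{0,m}$, the theory of
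differentially closed fields of characteristic $0$ with $m$ commuting
derivations, a type of finite Lascar rank has Morley rank below $\omega^m$.
We prove that \emph{every nonzero ordinal below $\omega^m$ is the Morley rank
of a type of Lascar rank one}. Corollary~\ref{pairs} lists all pairs of ranks
in which the Lascar rank is $\omega^md+n$ with $n$ finite. For one derivation
this covers all types. We also prove, for $m\ge3$, that \emph{every nonzero
ordinal below $\omega^{m-2}$ is the Morley rank of a definable set of Lascar
rank one} (Corollary~\ref{sets}).

The closest earlier result is due to Kowalski \cite{Kow}: the generic type of
the inviscid Burgers equation has Lascar rank $1$ and Morley rank $\omega$.
He asks whether a definable set of finite Lascar rank in DCF$_{0,m}$ must
have finite Morley rank. The answer is therefore no for $m\ge4$. We do not
settle it for $m=2,3$.

Both results come from a Bertini theorem for forking, proved in
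\S~\ref{bertini}. Cut any set of differential dimension $d$ by $d$ generic
nonlinear differential equations. Then the nonalgebraic types of the section
correspond to the $d$-dimensional types of the set, and in both ranks the
leading term $\omega^md$ is replaced by $1$. In \S~\ref{change} this is
applied to systems written in unknown independent variables.
\S~\ref{types} and \S~\ref{defsets} supply the systems.

Irreducibility and Kolchin polynomials of generic sections were treated by
Gao, Li and Yuan \cite{GLY} and by Freitag \cite{Fr}. DeVilbiss and Freitag
\cite{DF} used linearization to prove that generic ordinary equations of
large degree are strongly minimal. Strongly minimal sets of infinite
transcendence degree, found by Freitag, Kowalski and Le\'on S\'anchez, are
announced in \cite{Kow}. Two devices used below appear in \cite{Kow} for the
Burgers equation: telling solutions apart by their characteristic directions,
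and approximating an arbitrary function by polynomials.

\section{Ranks of generic sections}
\label{bertini}

Fix a universal domain $(\Uu,\delta_1,\ldots,\delta_m)$. Parameter sets are
small, and \emph{model} means $\aleph_0$-saturated model. We use stability
theory as in \cite{Pil}. The Lascar rank $U$ of a definable set is the
supremum of the ranks of its types. We write $S_V(A)$ for the space of types
in $V$ over $A$. Over a model, Morley rank $\MR$ is Cantor--Bendixson rank in
this space; over any set it is an upper bound for that rank. We will often
use the following remark.
\begin{itemize}
\item[$(*)$] If a space $Y$ embeds in the $\rho$-th derivative of a space
$S$, a point of rank $\alpha$ in $Y$ has rank at least $\rho+\alpha$ in $S$.
\end{itemize}

The Kolchin polynomial $\chi_{a/A}(t)$ gives, for large $t$, the
transcendence degree over $\Qq\gen A$ of the derivatives $\delta^\theta a$
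with $|\theta|\le t$. If its degree is at most $\tau$, let $\dim_\tau(a/A)$
be $\tau!$ times the coefficient of $t^\tau$. This is additive in towers
\cite{Kol}, and $\dim:=\dim_m$ is differential transcendence degree.

\begin{theorem}[McGrail \cite{McG}]\label{mcgrail}
If $\deg\chi_{a/A}\le\tau$ and $\dim_\tau(a/A)<e$, then
$\MR(a/A)<\omega^\tau e$. Also $U(a/A)\ge\omega^m\dim(a/A)$.
\end{theorem}

(The analogous lower bound for $\tau<m$ is false \cite{Su}, and is not used.)

Fix a differential field $k$, and let $k^0$ be the field of all $c\in\Uu$
with $\dim(c/k)=0$. For a finite tuple $a$ put $a^0:=\acl(ka)\cap k^0$. By
superstability $a^0=\acl(kb)$ for some finite $b$. The next lemma is a
familiar one; compare \cite{BL}.

\begin{lemma}\label{zero}
If $B\supseteq k$ and $\dim(a/B)=\dim(a/k)$, then $\Cb(a/B)$ lies in $k^0$,
and $a$ is independent from $B$ over $a^0$.
\end{lemma}

\begin{proof}
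Let $c=\Cb(a/B)$, and take a Morley sequence $a_1,\ldots,a_r$ in $\stp(a/B)$
with $c\in\dcl(a_1\ldots a_r)$. Then
\[ r\dim(a/k)=\dim(a_1\ldots a_r/kc)\le r\dim(a/k)-\dim(c/k), \]
so $\dim(c/k)=0$. Now $\Cb(c/ka)$ lies in $\acl(ka)$ and is definable from
$k$-conjugates of $c$, so it lies in $a^0$. Thus $a$ is independent from $c$
over $a^0$, and from $B$ over $a^0c$.
\end{proof}

Let $d\ge1$, and let $V\subseteq\Uu^n$ be a $k$-definable set with
$\dim(a/k)\le d$ for all $a\in V$. Fix an order $h\ge1$ and a degree at least
$2$. Let $P_1,\ldots,P_d$ be general differential polynomials of this order
and degree in $Y_1,\ldots,Y_n$: each contains all $N$ possible monomials, and
the tuple $u$ of all $dN$ coefficients is differentially independent over
$k$, hence over $k^0$. We call
\[ X:=\{a\in V: P_1(a)=\cdots=P_d(a)=0\} \]
a \emph{generic section} of $V$. Let $\Lambda(a_1,\ldots,a_r)$ be the vector
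space of coefficient tuples for which all $d$ polynomials vanish at
$a_1,\ldots,a_r$. A point of it is \emph{generic} over a differential field
containing the $a_i$ if its coordinates, in a basis defined over that field,
are differentially independent over the field.

We linearize as in \cite{Jo}. For a differential field $K$, let $\Omega(b/K)$
be the $\Uu$-span in $\Omega_{\Uu/K}$ of the $df$ with $f\in K\gen b$.
Algebraic independence over $K$ is linear independence of differentials. The
rule $\delta(f\,dg)=\delta f\,dg+f\,d(\delta g)$ makes $\Omega(b/K)$ a
finitely generated module over the noetherian ring
$\mathcal D=\Uu[\delta_1,\ldots,\delta_m]$. For the filtration by order, its
Hilbert polynomial is $\chi_{b/K}$. So it is torsion exactly when
$\dim(b/K)=0$.

The characteristic variety of a finitely generated torsion
$\mathcal D$-module $R$ is the support in $\Uu^m$ of its graded module over
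$\Uu[\xi_1,\ldots,\xi_m]$, for any good filtration. For $m\ge2$, let $\Ch(R)$
be the set of its components of dimension $m-1$. For a submodule $R'$ we have
$\Ch(R)=\Ch(R')\cup\Ch(R/R')$; see \cite{Bj}.

\begin{lemma}\label{lin}
Let $k'$ be a differential field with $\dim(a/k')=d$, and let $v$ be generic
in $\Lambda(a)$ over $k'\gen a$. Let $\nabla(a)$ be the tuple of values
$\partial P_l/\partial(\delta^\theta Y_i)(a)$, $|\theta|=h$, for the
polynomials with coefficients $v$.
\begin{enumerate}
\item $\dim(a/k'v)=0$ and $a\notin\acl(k'v)$.
\item If $m\ge2$, some member of $\Ch(\Omega(a/k'\gen v))$ is defined over
$k'\gen a(\nabla(a))^{\rm alg}$ but not over $k'\gen a^{\rm alg}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of the nonconstant monomials are differentially independent
over $k'\gen a$, and they determine the constant terms. Hence
$\Omega(a/k'\gen v)$ is the quotient of $\Omega(a/k')$ by the submodule
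generated by the elements
\[ \varphi_l=\sum_{\theta,i}
\frac{\partial P_l}{\partial(\delta^\theta Y_i)}(a)\,d(\delta^\theta a_i). \]
The graded module of $\Omega(a/k')$ comes by extension of scalars from a
module $G$ of rank $d$ over $S=k'\gen a[\xi]$, generated by the classes
$\bar a_i$ of the $da_i$. The symbol of $\varphi_l$ is
$\sigma_l=\sum_{|\theta|=h,\,i}\nabla_{l\theta i}\,\xi^\theta\bar a_i$. The
entries of $\nabla=\nabla(a)$ are algebraically independent over $k'\gen a$,
since each is the coefficient of its own linear monomial plus terms coming
from nonlinear monomials.

Choose a nonzero $S$-linear map $\det:\bigwedge^dG\to S$, and indices with
$g_0:=\det(\bar a_{i_1}\wedge\cdots\wedge\bar a_{i_d})\ne0$. Put
$g(\nabla,\xi):=\det(\sigma_1\wedge\cdots\wedge\sigma_d)$. For any rational
linear form $\ell(\xi)$ we can specialize $\nabla$ so that
$\sigma_l=\ell^h\bar a_{i_l}$, and then $g$ becomes $\ell^{dh}g_0$. So
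$g\neq0$, and the $\sigma_l$ are linearly independent over $\Uu[\xi]$. It
follows that the graded module of $\Omega(a/k'\gen v)$ is
$(\Uu\otimes G)/(\sigma_1,\ldots,\sigma_d)$, and that
\[ \chi_{a/k'v}(t)=\chi_{a/k'}(t)-d\binom{t-h+m}{m}. \]
This has degree less than $m$. It is positive because
$\chi_{a/k'}(t)\ge d\binom{t+m}m$. This proves (1).

If $m\ge2$, the polynomials $\ell^{dh}g_0$ are not all proportional, so $g$
is not a polynomial in $\nabla$ times a polynomial in $\xi$. Therefore, as a
polynomial in $\xi$ over $k'\gen a(\nabla)^{\rm alg}$, it has an irreducible
factor $f$ whose zero set is not defined over $k'\gen a^{\rm alg}$. In
particular $f\nmid g_0$. If the $\sigma_l$ generated $\Uu\otimes G$ after
localizing at $(f)$, then $g$ would divide $g_0$ in the local ring, which it
does not. So $f=0$ lies in the characteristic variety.
\end{proof}

\begin{lemma}\label{four}
Let $a_1,\ldots,a_r\in X$ be distinct, $r\le4$, and
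$k\subseteq k'\subseteq k^0$. Then $\dim(a_1\ldots a_r/k')=rd$, and $u$ is
generic in $\Lambda(a_1,\ldots,a_r)$ over $k'\gen{a_1,\ldots,a_r}$. So
$\tp(a_1\ldots a_r/k'u)$ is determined by $\tp(a_1\ldots a_r/k')$.
\end{lemma}

\begin{proof}
Suppose the $h$-jets of the $a_i$ impose independent conditions on quadrics.
Then $\Lambda(a_1,\ldots,a_r)$ has dimension $d(N-r)$, and
\[ dN\le\dim(a_1\ldots a_r/k')+\dim(u/k'a_1\ldots a_r)\le rd+d(N-r). \]
Equality holds throughout, which is the assertion.

Up to three distinct points always impose independent conditions on quadrics,
and so do four of which no three are collinear. By the case $r=3$, the jet of
$a_3$ has transcendence degree at least $2$ over $k'\gen{a_1,a_2}$. So no
three jets are collinear.
\end{proof}

For one derivation, the passage from four points to any number is a known
theorem.

\begin{theorem}[Freitag, Jaoui and Moosa {\cite[\S3]{FJM}}]\label{fjm}
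Let $q$ be a stationary nonalgebraic type in {\rm DCF}$_{0,1}$. If any four
distinct realizations of $q$ are independent, then $U(q)=1$ and any number of
distinct realizations are independent.
\end{theorem}

\begin{lemma}\label{indep}
Let $k'$ be an algebraically closed differential field,
$k\subseteq k'\subseteq k^0$, and let $X'=\{a\in X:a^0\subseteq k'\}$. Any
distinct points of $X'$ are independent over $k'u$. The type of each over
$k'u$ is stationary and has Lascar rank one.
\end{lemma}

\begin{proof}
By Lemmas \ref{four} and \ref{lin}, these types are nonalgebraic and of
dimension $0$. Let $a_1,\ldots,a_r\in X'$ be distinct, with $r\le4$. By
Lemmas \ref{four} and \ref{zero} they are independent over $k'$. So their
joint type over $k'u$ is determined by the types $\tp(a_i/k')$. Comparing
with independent realizations of the types $\tp(a_i/k'u)$, we see that the
$a_i$ are independent over $k'u$. Moreover all pairs of distinct realizations
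of $\tp(a_1/k'u)$ have the same type over $k'u$, so $\tp(a_1/k'u)$ is
stationary.

It remains to prove independence for all $r$. Rank one then follows, since a
Morley sequence in a nonalgebraic forking extension would be a dependent
sequence of distinct points of $X'$. Put $K=\acl(k'u)$.

If $m=1$, Theorem~\ref{fjm} applies to each type over $K$ in $X'$. Two
different such types are weakly orthogonal by the case $r=2$. Being modular,
they are orthogonal \cite[Corollary 2.5.5]{Pil}. This gives the result.

Now let $m\ge2$, and write $\Omega(b)$ for $\Omega(b/K)$. Call $b$
\emph{stiff} if $\dim(b/K)=0$ and every member of $\Ch(\Omega(b))$ is defined
over $K$. Stiffness passes to $K$-conjugates, to concatenations, and to
tuples from $\acl(Kb)$.

\emph{No $a\in X'$ is stiff.} Let $a'\ne a$ realize $\tp(a/K)$, with
$a'_j\ne a_j$ say (here subscripts denote coordinates). For $|\theta|=h$, the
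polynomial $(Y_j-a'_j)(\delta^\theta Y_i-\delta^\theta a_i)$ vanishes at $a$
and $a'$. Its partial derivatives in the variables of order $h$ all vanish at
$a'$, and exactly one of them is nonzero at $a$. So the entries of
$\nabla(a)$, as linear forms on $\Lambda(a,a')$, are independent modulo those
of $\nabla(a')$. By Lemma~\ref{four}, $\nabla(a)$ is algebraically
independent over $k'\gen{a,a'}(\nabla(a'))$. Suppose the hypersurface of
Lemma~\ref{lin}(2) were defined over $K$. It would be fixed by an
automorphism over $K$ taking $a$ to $a'$, and so defined over
\[ k'\gen a(\nabla(a))^{\rm alg}\cap k'\gen{a,a'}(\nabla(a'))^{\rm alg}
=k'\gen a^{\rm alg}. \]
This contradicts its choice.

Suppose now that $a_1,\ldots,a_r\in X'$ are distinct and dependent over $K$,
with $r$ least. Let $b=(a_2,\ldots,a_r)$ and $R=\Omega(a_1)\cap\Omega(b)$. By
the choice of $r$ we have $\Omega(b)=\bigoplus_{i\ge2}\Omega(a_i)$, and the
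projection $R\to\Omega(a_2)$ is injective. So each member of $\Ch(R)$ belongs
to both $\Ch(\Omega(a_1))$ and $\Ch(\Omega(a_2))$. It is therefore defined
over $\acl(Ka_1)\cap\acl(Ka_2)=K$.

Let $c=\Cb(a_1/Kb)$. As $c\in\acl(Kb)$ and $a_1$ is independent from $b$ over
$Kc$, we have $R=\Omega(a_1)\cap\Omega(c)$. Take a finite Morley sequence
$(a^{(j)})$ in $\stp(a_1/Kc)$ over which $c$ is definable. Every element of
$\Omega(c)$ is a sum of elements of the spaces $\Omega(a^{(j)})$. These
spaces are independent modulo $\Omega(c)$, so each summand lies in
$\Omega(c)$. Thus $\Omega(c)$ is a sum of $K$-conjugates of $R$, and $c$ is
stiff.

Finally let $c'=\Cb(c/Ka_1)$. It lies in $\acl(Ka_1)$ but not in $K$. It is
stiff, being definable from $K$-conjugates of $c$. Hence
$a_1\notin\acl(Kc')$, and there is $a'\ne a_1$ realizing $\tp(a_1/Kc')$. Then
$c'\in\acl(Ka_1)\cap\acl(Ka')$, contradicting the case $r=2$.
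\end{proof}

For $A\supseteq k$ let $T_V(A)$ be the closed subspace of $S_V(A)$ consisting
of the types of dimension $d$. If $M$ is a model, Theorem~\ref{mcgrail} shows
that $T_V(M)$ is the $\omega^md$-th derivative of $S_V(M)$. So a point of
rank $\alpha$ in $T_V(M)$ has Morley rank $\omega^md+\alpha$.

\begin{theorem}\label{main}
Let $X$ be a generic section of $V$, and $M$ a model containing $k$ and $u$.
There is a homeomorphism $p\mapsto p^*$ from $T_V(M)$ onto the space of
nonalgebraic types in $S_X(M)$. If
\[ U(p)=\omega^md+\beta,\qquad \MR(p)=\omega^md+\alpha, \]
then
\[ U(p^*)=1+\beta,\qquad \MR(p^*)=1+\alpha. \]
If $\beta=0$, then $p^*$ is geometrically trivial.
\end{theorem}

\begin{proof}
We first show that
\begin{itemize}
\item[$(\dagger)$] every $a\in X$ not in $M$ is independent from $M$ over
$a^0u$.
\end{itemize}
Otherwise, by Lemma~\ref{indep}, $a\in\acl(a^0c)$ for some finite $c$ from
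$M$. Take an infinite Morley sequence $(a_i)$ in $\tp(a/M)$, and let
$k'=\acl(\bigcup a_i^0)$. By the same lemma, the $a_i$ are nonalgebraic and
independent over $k'u$. But each is algebraic over $k'uc$. This contradicts
superstability.

Let $M_0=M\cap k^0$. By Lemma~\ref{zero}, no type in $T_V(M)$ forks over
$M_0$. So restriction $T_V(M)\to T_V(M_0)$ is a bijection. By
Lemma~\ref{four}, restriction also maps the nonalgebraic types in $S_X(M)$
into $T_V(M_0)$. We show that this second map is a bijection too. As all the
spaces are compact, both maps are then homeomorphisms, and we define $p^*$ to
be the type with the same restriction as $p$.

For surjectivity, let $a$ realize a type in $T_V(M_0)$, and let $v$ be
generic in $\Lambda(a)$ over $M_0\gen a$. Then $\dim(av/M_0)=dN$, so
$\dim(v/M_0)=dN$ by Lemma~\ref{lin}. After an automorphism over $M_0$ we have
$v=u$. Now $a\in X$, and $\tp(a/M_0u)$ is nonalgebraic, so it has a
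nonalgebraic extension to $M$.

For injectivity, let $a,a'\in X$ lie outside $M$ and have the same type over
$M_0$. By Lemma~\ref{zero}, both $a^0$ and $a'^0$ are independent from $M$
over $M_0$. Moving $a'$ over $M$, we may therefore assume that $a'^0=a^0$,
and that $a$ and $a'$ have the same type over $k'=\acl(M_0a^0)$. By
Lemma~\ref{four} they have the same type over $k'u$. This type is stationary,
so by $(\dagger)$ they have the same type over $M$.

The nonalgebraic types form the first derivative of $S_X(M)$. This gives the
formula for Morley rank.

For Lascar rank, write $a^0=\acl(kb)$. The ordinal $\beta'=U(b/M)=U(b/M_0)$
is the same whether $a$ realizes $p$ or $p^*$. Let $a$ realize $p^*$. Then
$U(a/Mb)=1$, so $U(p^*)\ge1+\beta'$ by Lascar's inequality. If $a$ forks with
a model $M'\supseteq M$ and is not in $M'$, then $b$ forks with $M'$, by
$(\dagger)$ for $M'$. Induction on $\beta'$ gives $U(p^*)\le1+\beta'$.

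Now let $a$ realize $p$. Then $U(a/Mb)\ge\omega^md$, so
$U(p)\ge\omega^md+\beta'$. In a forking extension of $p$, either the
dimension drops and the rank is below $\omega^md$, or $b$ forks, by
Lemma~\ref{zero}. The same induction gives $U(p)=\omega^md+\beta'$. Thus
$\beta'=\beta$.

If $\beta=0$ then $a^0\subseteq M$, and triviality follows from $(\dagger)$
and Lemma~\ref{indep}.
\end{proof}

For example, if $V=\Uu^d$ then $T_V(M)$ is one point. So a generic system of
$d$ equations in $d$ unknowns, of order at least $1$ and degree at least $2$,
is strongly minimal.

\section{A change of variables}
\label{change}

Let $Z$ be a $0$-definable set of tuples $(s,z)$, all of dimension $0$ over
$\Qq$, in which $s=(s_1,\ldots,s_m)$ and $(\delta_is_j)$ is the identity
matrix. We think of $Z$ as a system of equations for $z$ in the independent
variables $s$, and call it a \emph{system}.

For any $s\in\Uu^m$ with $(\delta_is_j)$ invertible, define derivations
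$D_1,\ldots,D_m$ by
\[ \delta_i=\sum_j(\delta_is_j)D_j. \]
They commute, since $[D_i,D_j]$ is a linear combination of the $D_l$ that
kills $s$. Let $Z^\natural$ be the set of $(s,z)$ with $(\delta_is_j)$
invertible that satisfy a quantifier-free definition of $Z$ with $D$ in place
of $\delta$.

For a point of $Z^\natural$, the $D^\theta z$ with $|\theta|\le t$ have
transcendence degree $O(t^{m-1})$. Over $\Qq\gen s$ they generate the same
field as the $\delta^\theta z$ with $|\theta|\le t$. So $\dim(z/s)=0$, and
\S~\ref{bertini} applies to $V=Z^\natural$ with $k=\Qq$ and $d=m$. The types
in $T_V(M)$ are those in which $s$ is differentially independent over $M$.

\begin{lemma}\label{hodo}
Let $M$ be a model with field of constants $C$. Taking the type of $(s,z)$
over $C$ with respect to $D$ gives a homeomorphism
$T_{Z^\natural}(M)\to S_Z(C)$.
\end{lemma}

\begin{proof}
The map is continuous, so it suffices to show that it is bijective. Let
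$(s,z)$ realize a type in $T_{Z^\natural}(M)$, and let $L$ be the field
generated over $C$ by $s$ and all $D^\theta z$.

We claim that the $\delta^\theta s_j$ with $|\theta|\ge1$ are algebraically
independent over $ML$. For $f\in L$ put
$\kappa(f)=df-\sum_j(D_jf)\,ds_j\in\Omega(sz/M)$. Direct computation gives
\[ \delta_i\kappa(f)=\sum_j(\delta_is_j)\,\kappa(D_jf). \]
So the span $R$ of $\kappa(L)$ is the $\mathcal D$-module generated by
$\kappa(z)$. Since $\kappa$ is a derivation, the part of $R$ of order at most
$t$ has dimension $O(t^{m-1})$. Hence $R$ is torsion, and meets the free
module on $ds_1,\ldots,ds_m$ in $0$. Since
$dL\subseteq R+\sum\Uu\,ds_j$, the claim follows.

Next, $M$ and $L$ are linearly disjoint over $C$. If not, take a shortest
relation $\sum b_lf_l=0$ with $b_l\in M$, $b_1=1$, and $f_l\in L$ linearly
independent over $C$. Apply $\delta_i$:
\[ \sum_l(\delta_ib_l)f_l+\sum_j(\delta_is_j)\sum_lb_lD_jf_l=0. \]
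By the claim the first sum vanishes. It is a shorter relation, so all $b_l$
are constants, a contradiction.

Thus $M\gen{s,z}$ is obtained from the fraction field of $M\otimes_CL$ by
adjoining indeterminates $\delta^\theta s_j$, $|\theta|\ge1$, and $\delta_i$
acts on $L$ as $\sum_j(\delta_is_j)D_j$. This proves injectivity. Starting
from the field $(L,D)$ of any type in $S_Z(C)$, the same description defines
commuting derivations on an extension of $M$. This proves surjectivity.
\end{proof}

Call $q\in S_Z(C)$ \emph{rigid} if it has only one extension to each larger
field of constants. This holds if a realization of $q$ generates no new
constants over $C$, since a differential field is linearly disjoint from the
constants of $\Uu$ over its own constants.

\begin{cor}\label{transfer}
Let $X$ be a generic section of $Z^\natural$, defined over $M$. The
nonalgebraic types in $S_X(M)$ correspond bijectively to the points of
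$S_Z(C)$. A rigid point of Cantor--Bendixson rank $\gamma$ corresponds to a
trivial type of Lascar rank $1$ and Morley rank $1+\gamma$.
\end{cor}

\begin{proof}
Let $p\in T_{Z^\natural}(M)$ correspond to a rigid point. By
Lemma~\ref{hodo}, $p$ has only one extension of dimension $m$ to any larger
model. So every forking extension has smaller dimension, and
$U(p)=\omega^mm$. Apply Theorem~\ref{main}.
\end{proof}

\section{Types of Lascar rank one}
\label{types}

Fix $s$ with $(\delta_is_j)$ the identity matrix. For $0\le\tau<m$ let
$\Uu_\tau$ be the field killed by $\delta_{\tau+1},\ldots,\delta_m$. Its
generic type $g_\tau$ says that the derivatives of all orders with respect to
$\delta_1,\ldots,\delta_\tau$ are algebraically independent. For
$z\in\Uu_\tau$ we have $\dim_\tau(z/A)=1$ if $z$ realizes $g_\tau|A$, and
$\dim_\tau(z/A)=0$ otherwise.

The fields $\Uu_\tau$ with $\tau\ge1$ will supply the limit part of an
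ordinal. For the finite part we use a Manin kernel. Let $E$ be the elliptic
curve $y^2=x(x-1)(x-s_1)$, and $E^\sharp$ the Kolchin closure of its torsion.
It lies in the ordinary differentially closed field $(\Uu_1,\delta_1)$, so we
may quote the following.

\begin{theorem}[Buium, Hrushovski and Sokolovi\'c; see \cite{Mar}]
$E^\sharp$ is defined over $\Qq(s_1)$, has finite transcendence degree, and
is strongly minimal and orthogonal to the constants.
\end{theorem}

\begin{lemma}\label{every}
For each $\gamma<\omega^m$ there is a system $Z$ such that $S_Z(C)$ has a
rigid point of Cantor--Bendixson rank $\gamma$.
\end{lemma}

\begin{proof}
Write $\gamma=\omega^{m-1}e_{m-1}+\cdots+\omega e_1+e_0$. Put
$W_0=(E^\sharp)^{e_0}$ and $W_\tau=\Uu_\tau^{e_\tau}\times W_{\tau-1}$ for
$1\le\tau<m$. Let $Z$ be the system ``$z\in W_{m-1}$''. The type of $s$ over
$C$ is unique, so $S_Z(C)=S_{W_{m-1}}(C(s))$. With $g_E$ the generic type of
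$E^\sharp$, let $q$ be the restriction to $C(s)$ of the product
\[ g_{m-1}^{\,e_{m-1}}\otimes\cdots\otimes g_1^{\,e_1}\otimes g_E^{\,e_0}. \]

\emph{The rank of $q$ is at most $\gamma$.} We have $\MR(W_0)=e_0$. The
Kolchin polynomials of points of $W_{\tau-1}$ have degree less than $\tau$.
By Theorem~\ref{mcgrail}, a type in $S_{W_\tau}(M)$ of Morley rank at least
$\omega^\tau e_\tau$ has $\dim_\tau=e_\tau$. So it has the form
$g_\tau^{\,e_\tau}\otimes r$ with $r\in S_{W_{\tau-1}}(M)$. Such types form a
copy of $S_{W_{\tau-1}}(M)$. Hence
$\MR(W_\tau)\le\omega^\tau e_\tau+\MR(W_{\tau-1})$, and
$\MR(W_{m-1})\le\gamma$.

\emph{The rank of $q$ is at least $\gamma$.} Say that a stationary type $g$
over $\Qq(s)$ has \emph{height} $\ge\rho$ if $g|A$ has Cantor--Bendixson rank
$\ge\rho$ for every $A\supseteq\Qq(s)$. In that case $g\otimes r$ has rank
$\ge\rho$ for any $r=\tp(b/A)$, because the types extending $r$ form a copy
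of a type space over $Ab$. The map $r\mapsto g\otimes r$ is an embedding. So
by $(*)$, if $g$ and $g'$ have heights $\ge\rho$ and $\ge\rho'$, then
$g\otimes g'$ has height $\ge\rho+\rho'$.

The types $g_0$ and $g_E$ have height $\ge1$, being limits of the types of
rational numbers and of torsion points. Suppose $g_{\tau-1}$ has height
$\ge\omega^{\tau-1}$. The map $(z_i)_{i<j}\mapsto\sum z_is_\tau^i$ is a
definable injection of $\Uu_{\tau-1}^j$ into $\Uu_\tau$. The image of
$g_{\tau-1}^{\,j}$ thus has height $\ge\omega^{\tau-1}j$. For this image, the
derivatives with respect to $\delta_1,\ldots,\delta_\tau$ of order less than
$j$ in $\delta_\tau$ are algebraically independent. So these images converge
to $g_\tau$, which therefore has height $\ge\omega^\tau$. Taking products
gives the bound.

\emph{The type $q$ is rigid.} Let $z=(z_{m-1},\ldots,z_0)$ realize $q$, and
let $c\in C\gen{s,z}$ be constant. For $\tau\ge1$, additivity of $\dim_\tau$
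shows that $z_\tau$ remains generic over $C,s,z_{\tau-1},\ldots,z_0,c$.
Descending on $\tau$, we find $c\in\acl(Csz_0)$. By orthogonality
$c\in\acl(Cs)$, so $c\in C$.
\end{proof}

\begin{cor}\label{pairs}
In {\rm DCF}$_{0,m}$, every ordinal $\alpha$ with $1\le\alpha<\omega^m$ is
the Morley rank of a trivial type of Lascar rank one.

More generally, let $d,n<\omega$, not both zero. There is a type with
\[ U=\omega^md+n,\qquad \MR=\omega^md+\alpha \]
if and only if $n\le\alpha<\omega^m$.
\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{every} and
Corollary~\ref{transfer}. In the second, necessity follows from $U\le\MR$ and
Theorem~\ref{mcgrail}.

Say that $(n,\alpha)$ \emph{occurs in dimension $d$} if there is a type with
the displayed ranks. It then occurs in dimension $d+1$. Indeed, put the type
in a definable set $V$ whose points have dimension at most $d$. Taking the
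product with the generic type of $\Uu$ identifies $T_V(M)$ with
$T_{V\times\Uu}(M)$, and Lascar's inequalities give the Lascar rank.

If $(n,\alpha)$ occurs in dimension $0$, it therefore occurs in dimension
$1$, and by Theorem~\ref{main}, $(1+n,1+\alpha)$ occurs in dimension $0$.
Starting from the first statement, this settles all cases with $n\ge1$.

It remains to show that $(0,\alpha)$ occurs in dimension $1$. Take a generic
section $X$ of some $Z^\natural$ containing a type of ranks $(1,1+\alpha)$.
Let $V'\subseteq Z^\natural$ be defined by $P_2=\cdots=P_m=0$. By the count
in Lemma~\ref{four}, its points have dimension at most $1$ over the
coefficients of these polynomials. Now $X$ is also a generic section of $V'$.
Theorem~\ref{main}, applied to $V'$, gives the required type.
\end{proof}

\section{Sets of Lascar rank one}
\label{defsets}

To obtain a definable set of Lascar rank one from Corollary~\ref{transfer},
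we need a system in which \emph{every} type is rigid. The fields $\Uu_\tau$
will not do, since they contain the constants. We use instead a linear
evolution equation whose only subvarieties over the constants are given by
monomial ideals.

Let $m\ge3$ and $\tau=m-2$. Write $s=(t,x,y_1,\ldots,y_\tau)$, with
derivations $\delta_t,\delta_x,\partial_1,\ldots,\partial_\tau$. The
coefficients of the equation will be built from a solution of
\begin{equation}\label{aux}
\delta_x\lambda=\lambda\ne0,\quad \delta_t\lambda=\partial_j\lambda=0,\qquad
\delta_xw=\frac1{\lambda+x-t},\quad \partial_jw=0.
\end{equation}
Put $w_n=\delta_t^nw$.

\begin{lemma}\label{coeff}
For every solution of \eqref{aux} and every field of constants $C$, the
elements $\lambda,w_0,w_1,\ldots$ are algebraically independent over $C(s)$.
So there is only one type of $(s,\lambda,w)$ over $C$.
\end{lemma}

\begin{proof}
As usual for an exponential, $\lambda$ is transcendental over $C(s)$, and the
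$\delta_x$-constants of $B=C(s,\lambda)$ are $C(t,y)$. Let
$g=1/(\lambda+x-t)$, so that $\delta_xw_n=\delta_t^ng\in B$.

Suppose the $w_n$ are dependent over $B$. We follow Ostrowski's argument.
Choose a monic relation with least leading monomial, for an order refining
degree. Its $\delta_x$-derivative is the zero polynomial. Taking partial
derivatives, we get a polynomial of degree one with the same property. Thus
$\sum c_n\delta_t^ng\in\delta_xB$ for some $c_n\in C(t,y)$, not all zero.

Adjoin to $C(t,y)$ a transcendental $x_0$ with $\delta_tx_0=1/\rho$, where
$\rho=1+t-x_0$. Embed $B$ in $C(t,y,x_0)((v))$ by
\[ x=x_0+v,\qquad \lambda=(t-x_0)\exp v. \]
This respects $\delta_x=d/dv$, and it respects $\delta_t$ if we put
$\delta_tv=-\delta_tx_0$. The residue in $v$ kills $\delta_xB$ and commutes
with $\delta_t$. The residue of $g$ is $1/\rho$. Hence
$\sum c_n\delta_t^n(1/\rho)=0$. But $\delta_t\rho=1-1/\rho$, so
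$\delta_t^n(1/\rho)$ is a polynomial in $1/\rho$ of degree $2n+1$. This is a
contradiction.
\end{proof}

Let $\mathcal A$ be the ring of operators generated over $\Qq$ by the
$\partial_j$ and the $y_j\partial_j$. Fix $\nu\ge1$, and let $z$ be a column
of $3\nu$ unknowns $z_a$, divided into $\nu$ blocks of three. Let
$H_1,\ldots,H_\ell$ list the matrices $e_{ab}Q$, where $e_{ab}$ is an
elementary matrix with $a\ne b$ in the same block, and $Q$ is one of
$1,\partial_j,y_j\partial_j$. For distinct $a,b,c$ we have
$[e_{ab}Q,e_{bc}Q']=e_{ac}QQ'$. So the Lie algebra generated by the $H_l$
contains $e_{ab}\mathcal A$ for all $a\ne b$ in the same block.

Let $Z$ be the system in $(\lambda,w,z)$ consisting of \eqref{aux} and
\begin{equation}\label{evol}
\delta_tz=\sum_{l=1}^{\ell}\frac{1}{w-l}\,H_lz.
\end{equation}
Its points have dimension $0$. Let $\mathcal I_\tau$ be the compact space of
monomial ideals of $\Qq[\partial_1,\ldots,\partial_\tau]$, including $0$ and
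$(1)$, in which membership of a monomial is a clopen condition.

\begin{lemma}\label{monomial}
For every field of constants $C$, the space $S_Z(C)$ is homeomorphic to
$\mathcal I_\tau^{\,\nu}$. The ideal attached to a block is spanned by the
$\partial^\theta$ that kill its three unknowns. In particular every point of
$S_Z(C)$ is rigid.
\end{lemma}

\begin{proof}
Let $F=B(w_0,w_1,\ldots)$, with $B$ as above, and
$\Delta=\{\delta_x,\partial_1,\ldots,\partial_\tau\}$. Let $\mathcal R$ be
the ring of $\Delta$-polynomials in $z$ over $F$, with $\delta_t$ acting by
\eqref{evol}. By Lemma~\ref{coeff}, points of $S_Z(C)$ correspond to prime
ideals $\mathfrak p$ of $\mathcal R$ stable under $\Delta$ and $\delta_t$.
Given a monomial ideal $J$ for each block, the variables
$\delta_x^i\partial^\theta z_a$ with $\partial^\theta\in J$ generate such an
ideal, because
$\partial^\theta y_j\partial_j=(y_j\partial_j+\theta_j)\partial^\theta$. We
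must show that every $\mathfrak p$ has this form. The resulting bijection is
continuous, hence a homeomorphism.

We first find more derivations that preserve $\mathfrak p$. Let $\eta_n$ be
$\partial/\partial w_n$, acting on the coefficients of $\mathcal R$. It
commutes with $\Delta$. By the Ritt--Raudenbush theorem, $\mathfrak p$ is the
radical of a finitely generated $\Delta$-ideal. So it is stable under
$\eta_n$ for large $n$. Since $[\eta_{n+1},\delta_t]=\eta_n$, it is stable
under $\eta_0$. Now bracket $\delta_t$ repeatedly with $\eta_0$. We find that
for each $n\ge2$, $\mathfrak p$ is stable under the $F$-linear derivation
that commutes with $\Delta$ and sends $z$ to $\sum_l(w-l)^{-n}H_lz$.

Fix $i$. Let $\mathcal R_i$ be the subring generated over $F$ by the
variables of order at most $i$ in $\delta_x$, and
$\mathfrak p_i=\mathfrak p\cap\mathcal R_i$. For a matrix $H$ over
$\mathcal A$ and $r\le i$, let $\Theta_{H,r}$ be the $F$-linear derivation of
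$\mathcal R_i$ that commutes with the $\partial_j$ and satisfies
\[ \Theta_{H,r}(\delta_x^jz)=\frac{j!}{(j-r)!}\,H\delta_x^{j-r}z
\quad(j\ge r),\qquad \Theta_{H,r}(\delta_x^jz)=0\quad(j<r). \]
On $\mathcal R_i$ the derivations just found are
\[ \sum_{l,r}\frac{\delta_x^r\big((w-l)^{-n}\big)}{r!}\,\Theta_{H_l,r}. \]
The coefficients here are those of the $n$-th power of the element
$\big((w(\epsilon)-l)^{-1}\big)_l$ of the algebra
$(F[\epsilon]/\epsilon^{i+1})^\ell$, where
$w(\epsilon)=\sum(\delta_x^rw)\epsilon^r/r!$. This element is a unit. It
generates the algebra, since its components have distinct constant terms and
$\delta_xw\ne0$. So its powers with $n\ge2$ span the algebra. Hence
$\mathfrak p_i$ is stable under each $\Theta_{H_l,r}$. As
$[\Theta_{H,0},\Theta_{H',i}]=\Theta_{[H',H],i}$, it is stable under
$\Theta_{e_{ab}Q,\,i}$ for all $Q\in\mathcal A$ and all $a\ne b$ in the same
block.

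Now let $z$ be a solution in $\Uu$ with ideal $\mathfrak p$. Taking $i=0$ and
$Q=1$ shows that the three unknowns of a block are killed by the same
monomials $\partial^\theta$. These span an ideal $J$, depending on the block.
We claim that the $\delta_x^i\partial^\theta z_a$ with
$\partial^\theta\notin J$ are algebraically independent over $F$.

If not, let $f$ be a relation among them of least degree, and $i$ its order
in $\delta_x$. Put
\[ L_a=\sum_\theta
\frac{\partial f}{\partial(\delta_x^i\partial^\theta z_a)}(z)\,
\partial^\theta. \]
Since the degree is least, some $L_a$ is nonzero. Choose $b\ne a$ in the same
block. Applying $\Theta_{e_{ab}Q,\,i}$ to $f$ gives $L_a(Qz_b)=0$ for all
$Q\in\mathcal A$.

So $L_a$ lies in the left ideal $\mathfrak a$ of
$\Uu[\partial_1,\ldots,\partial_\tau]$ that annihilates $\mathcal Az_b$. This
left ideal is stable under right multiplication by $\mathcal A$, hence under
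brackets with $\partial_j$ and $y_j\partial_j$. The bracket with $\partial_j$
differentiates coefficients. So $\mathfrak a$ is spanned by operators whose
coefficients are killed by all $\partial_j$. On such operators the bracket
with $y_j\partial_j$ multiplies the term in $\partial^\theta$ by $-\theta_j$.
So $\mathfrak a$ is spanned by monomials. These kill $z_b$ and so lie in $J$.
But $L_a$ is nonzero and involves no monomial of $J$. This contradiction
proves the claim and the lemma.
\end{proof}

\begin{lemma}\label{cb}
The point $0$ has Cantor--Bendixson rank at least $\omega^{\tau-1}$ in
$\mathcal I_\tau$.
\end{lemma}

\begin{proof}
The ideals $I_j=(\partial_\tau^j)$ converge to $0$, which settles $\tau=1$.
For $\tau\ge2$ let $\rho_j$ be the rank of $I_j$ in the subspace $Y_j$ of
ideals containing it. By induction on $\tau$ we show that
$\rho_{j+1}\ge\rho_j+\omega^{\tau-2}$. This suffices.

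For $I\in\mathcal I_{\tau-1}$ let $I^+\in Y_{j+1}$ be generated by
$\partial_\tau^jI$ and $I_{j+1}$. If $\mu$ is a monomial in $I$, then
$J\mapsto\mu J+I^+$ is an embedding of $Y_j$ into $Y_{j+1}$ taking $I_j$ to
$I^+$. So $I^+$ has rank at least $\rho_j$ in $Y_{j+1}$ for $I\ne0$, and by
passing to the limit also for $I=0$. The map $I\mapsto I^+$ is an embedding,
and $0^+=I_{j+1}$. Apply $(*)$.
\end{proof}

\begin{cor}\label{sets}
Let $m\ge3$ and $1\le\alpha<\omega^{m-2}$. Then {\rm DCF}$_{0,m}$ has a
definable set of Lascar rank one and Morley rank $\alpha$. In particular, for
$m\ge4$ a definable set of finite Lascar rank can have infinite Morley rank.
\end{cor}

\begin{proof}
Choose $\nu$ with $\omega^{m-3}\nu\ge\alpha$, and let $X$ be a generic
section of $Z^\natural$. By Lemma~\ref{monomial} and
Corollary~\ref{transfer}, every nonalgebraic type in $X$ has Lascar rank one.
By Lemma~\ref{cb} and $(*)$, the point $(0,\ldots,0)$ has rank at least
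$\omega^{m-3}\nu$ in $\mathcal I_\tau^{\,\nu}$. So $\MR(X)\ge\alpha$, and $X$
has a definable subset of Morley rank exactly $\alpha$.
\end{proof}

\begin{question}
Can a definable set of finite Lascar rank have infinite Morley rank when
$m=2$ or $3$? Can a type of Lascar rank $\omega$ have Morley rank exactly
$\omega^2$?
\end{question}

\end{document}
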